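\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tM}{\widetilde M}
\newcommand{\tN}{\widetilde N}
\newcommand{\bd}{\partial_\infty\widetilde M}
\newcommand{\id}{\mathrm{Id}}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\jac}{Jac}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}

\title{Curvature symmetry and a short proof of volume entropy rigidity}
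\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
In dimension at least $3$, a finite-volume locally symmetric metric of negative curvature is the unique minimizer of the normalized volume entropy. The proof by Besson, Courtois and Gallot depends on a determinant inequality whose Cayley hyperbolic case was established by Ruan through a long case analysis. We prove a stronger inequality in about a page, for all rank one symmetric spaces at once and without octonions. We also give a short and complete deduction of the rigidity theorem, including the non-compact case and the case of equality.
\end{abstract}
\tableofcontents

\section{Introduction}\label{s:intro}
All manifolds in this paper are connected, and all Riemannian metrics are complete. The \emph{volume growth entropy} of an $n$-dimensional Riemannian manifold $(N,g)$ with universal cover $\tN$ is
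$$h(g)=\inf\left\{s>0:\int_{\tN}e^{-s\dist(y,z)}\,dg(z)<\infty\right\}.$$
It does not depend on $y\in\tN$, and for closed $N$ it is the exponential growth rate of the volume of balls in $\tN$. If $N$ has finite volume, its \emph{normalized entropy} is the scale-invariant quantity
$$\ent(N,g)=h(g)^n\vol(N,g).$$
Our aim is a simple proof of the following theorem.

\begin{thm}[\cite{BCG1,BCS,Storm,Ruan}]\label{main}
Let $(M,g_0)$ be a finite-volume manifold of dimension $n\geq3$ which is locally isometric to a rank one symmetric space of non-compact type. Let $(N,g)$ be a finite-volume $n$-manifold and let $f:N\to M$ be a proper smooth map of non-zero degree. Then
\begin{align}\label{main_ineq}
\ent(N,g)\geq|\deg f|\ent(M,g_0).
\end{align}
Equality holds if and only if, after rescaling $g$, the map $f$ is homotopic to a Riemannian covering.

In particular, $\ent(M,g)\geq\ent(M,g_0)$ for every finite-volume metric $g$ on $M$, and equality holds if and only if, after rescaling $g$, the identity $(M,g)\to(M,g_0)$ is homotopic to an isometry.
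\end{thm}

\begin{rmk}
\begin{enumerate}
\item[(1).] The theorem is due to Besson, Courtois and Gallot \cite{BCG1} for closed manifolds. Boland, Connell and Souto \cite{BCS} extended it to finite volume under a bounded geometry hypothesis, which Storm \cite{Storm} showed to be unnecessary. We do not use that hypothesis.
\item[(2).] For the degree to make sense, $f_*:\pi_1(N)\to\pi_1(M)$ is assumed to respect orientation characters. This is automatic if $M$ and $N$ are orientable, or if $f$ is the identity.
\item[(3).] One may require the integral defining $h(g)$ to be bounded uniformly in $y$. This can only increase $h(g)$, and it changes nothing for locally symmetric metrics. So the theorem follows for that definition too.
\end{enumerate}
\end{rmk}

Scale $g_0$ so that its largest sectional curvature is $-1$. Put $d=1,2,4,8$ according as $\tM$ is a real, complex, quaternionic or Cayley hyperbolic space. Then $n\geq d+2$ and
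$$h_0:=h(g_0)=n+d-2\geq 2d.$$
Let $B_\theta$ be the Busemann function of a point $\theta$ of the visual boundary $\bd$. Given $x\in\tM$ and a probability measure $\mu$ on $\bd$, set
\begin{align}\label{HK}
H=\int_{\bd}(dB_\theta)^2(x)\,d\mu(\theta),\qquad K=\int_{\bd}\hess B_\theta(x)\,d\mu(\theta).
\end{align}
We regard $H$ and $K$ as positive semi-definite operators on $T_x\tM$, and note that $\tr H=1$. Throughout, $\|\cdot\|$ is the Hilbert--Schmidt norm. The central estimate is the following.

\begin{prop}\label{det_prop}
For every $x$ and $\mu$,
\begin{align}\label{det_ineq}
\det(nH)^{1/2}\leq\det(nH)^{d/h_0}\leq\det\left(\frac{nK}{h_0}\right)\exp\left(-\frac{\|H-\id/n\|^2}{4h_0}\right).
\end{align}
\end{prop}

The corresponding estimate in \cite[Appendice B]{BCG1} is proved by writing $K-(\id-H)$ as a sum of $d-1$ conjugates of $H$ by complex structures. Ruan \cite{Ruan} discovered that these complex structures do not exist on the Cayley hyperbolic plane $\OO\mathbf{H}^2$, and supplied a different proof there. That proof uses an octonionic block decomposition, an auxiliary parameter, and a series of case distinctions and numerical estimates. It is the only earlier proof we know, and later work such as \cite{CDNPSW} relies on it. It reaches exponents slightly below $1/2$, and leaves the exponent $d/h_0=4/11$ open; see the remark at the end of \cite[Subsection 4.3]{Ruan}.

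Our main observation is that no conjugates of $H$ are needed. It is enough that the eigenvalues of $K$ be obtained from those of $\id-H$ and $H$ by doubly stochastic averaging, and this follows from the symmetry $\sec(v,w)=\sec(w,v)$ of the sectional curvature. Concavity of the logarithm then reduces \eqref{det_ineq} to a scalar inequality. That inequality, remainder term included, is a case of Popoviciu's inequality and takes a few lines to prove.

Section \ref{s:geom} collects the geometry we need. Section \ref{s:bcg} deduces Theorem \ref{main} from Proposition \ref{det_prop} by the barycenter method of \cite{BCG1,BCG2}. This part is only outlined in \cite{Ruan}; we give it in full, so that no result of \cite{BCG1,BCS,Storm,Ruan} is assumed. To handle cusps we add to the usual measures a slowly growing atom at the parabolic fixed point, which makes the barycenter map proper. Section \ref{s:det} proves Proposition \ref{det_prop}. A reader who only wants a replacement for \cite[Sections 2 and 4]{Ruan} needs just Subsection \ref{s:curv} and Section \ref{s:det}.

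\section{Curvature and Busemann functions in rank one}\label{s:geom}
\subsection{The Hessian of a Busemann function}\label{s:curv}
For a unit vector $v\in T_x\tM$, let $\pi_v$ be the orthogonal projection onto $\RR v$, and let $R_v=-R(\cdot,v)v$. The sign convention is that $\langle R_vw,w\rangle=-\sec(v,w)$ for orthonormal $v,w$. We use the following classical description of the curvature (see \cite{Helgason} and \cite[\S19]{Mostow}).

\begin{fact}\label{spectrum}
The curvature tensor of $\tM$ is parallel. On $v^\perp$, the operator $R_v$ has the eigenvalue $4$ with multiplicity $d-1$ and the eigenvalue $1$ with multiplicity $n-d$.
\end{fact}

\begin{lem}\label{Q}
For a unit vector $v$, put $Q_v=\frac13(R_v-\id+\pi_v)$. Then:
\begin{enumerate}
\item[(1).] $Q_v$ is an orthogonal projection of rank $d-1$;
\item[(2).] $\langle Q_vw,w\rangle=\langle Q_wv,v\rangle$ for all unit vectors $v,w\in T_x\tM$;
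\item[(3).] $\hess B_\theta(x)=\id-\pi_v+Q_v$, where $v=\grad B_\theta(x)$.
\end{enumerate}
\end{lem}
\begin{proof}
By Fact \ref{spectrum}, $Q_v$ is the projection onto the $4$-eigenspace of $R_v$, which gives (1). The expression
$$3\langle Q_vw,w\rangle=-\langle R(w,v)v,w\rangle-1+\langle v,w\rangle^2$$
is symmetric in $v$ and $w$, which gives (2). The flow of $-\grad B_\theta$ carries $w\in T_x\tM$ to a bounded Jacobi field along the ray from $x$ to $\theta$. Since $R$ is parallel, this field is $\exp(-t\sqrt{R_v})w$ in a parallel frame. Differentiating at $t=0$ gives $\hess B_\theta(x)=\sqrt{R_v}=\id-\pi_v+Q_v$.
\end{proof}

\begin{cor}\label{K_from_H}
The operators in \eqref{HK} satisfy
\begin{align}\label{K_formula}
\langle Kw,w\rangle=\langle(\id-H)w,w\rangle+\tr(Q_wH)\qquad\text{for every unit vector }w.
\end{align}
In particular, $K\geq\id-H$, and $K\to(h_0/n)\id$ as $H\to\id/n$.
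\end{cor}
\begin{proof}
With $v=\grad B_\theta(x)$ we have $H=\int\pi_v\,d\mu$ and $\langle Q_vw,w\rangle=\langle Q_wv,v\rangle=\tr(Q_w\pi_v)$. Now integrate Lemma \ref{Q}(3).
\end{proof}

\subsection{Barycenters}
Normalize all Busemann functions to vanish at a fixed point $x_0$, so that $|B_\theta|\leq\dist(x_0,\cdot)$. For a finite measure $\tau$ on $\bd$, put $\cB_\tau=\int B_\theta\,d\tau(\theta)$. If this convex function has a unique critical point, that point is the \emph{barycenter} of $\tau$ (see \cite{DE,BCG1}). Call a probability measure \emph{diffuse} if it has full support and no atoms.

\begin{lem}\label{bary}
Let $\sigma$ be diffuse and let $\xi\in\bd$.
\begin{enumerate}
\item[(1).] For $0\leq t<1$, the measure $\sigma+t\delta_\xi$ has a barycenter. The operators $H$ and $K$ of $(\sigma+t\delta_\xi)/(1+t)$ are positive definite at every point.
\item[(2).] Suppose that diffuse measures $\sigma_j$ converge to $\sigma$ in total variation and that $t_j\in[0,1)$ converge to $1$. Then the barycenters $x_j$ of $\sigma_j+t_j\delta_\xi$ satisfy $B_\xi(x_j)\to-\infty$.
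\end{enumerate}
\end{lem}
\begin{proof}
If $x\to\eta\in\bd$ and $\theta\neq\eta$, then $B_\theta(x)-\dist(x_0,x)$ stays bounded, because the curvature is at most $-1$. Since $\sigma$ has no atoms, dominated convergence gives
\begin{align}\label{growth}
\cB_\sigma(x)/\dist(x_0,x)\to1\qquad\text{as }\dist(x_0,x)\to\infty.
\end{align}

(1). By \eqref{growth}, $\cB_\sigma+tB_\xi$ attains its minimum. Full support gives $H>0$. As $\tr H=1$, it follows that $K\geq\id-H>0$, so there is no other critical point.

(2). We have $|\grad\cB_{\sigma_j}(x_j)|=t_j\to1$, while $|\grad\cB_\sigma|<1$ everywhere and $\grad\cB_{\sigma_j}\to\grad\cB_\sigma$ uniformly. Hence $\dist(x_0,x_j)\to\infty$. The function minimized by $x_j$ vanishes at $x_0$. Together with \eqref{growth} and the convergence of $\sigma_j$, this gives
\[t_jB_\xi(x_j)\leq-\cB_{\sigma_j}(x_j)=-(1+o(1))\dist(x_0,x_j)\to-\infty.\qedhere\]
\end{proof}

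\section{The Besson--Courtois--Gallot approach to volume entropy rigidity}\label{s:bcg}
In this section we prove Theorem \ref{main}, assuming Proposition \ref{det_prop}. We may suppose $h(g)<\infty$. Let $\rho=f_*:\pi_1(N)\to\pi_1(M)$ and fix a $\rho$-equivariant lift $\widetilde f:\tN\to\tM$. Once $\tN$ and $\tM$ are oriented, the signed Jacobian of any $\rho$-equivariant map descends to $N$, and degrees are counted with its sign. We choose the orientations so that $\deg f>0$.

\subsection{Cusps and degree}
Since $M$ has finite volume, there is a $\pi_1(M)$-invariant family of open horoballs in $\tM$, with disjoint closures, whose complement projects onto a compact set $M_0\subset M$ (see \cite{Eberlein}). The family is empty if $M$ is closed. The set $N_0=f^{-1}(M_0)$ is compact. If $y\in\tN$ does not lie over $N_0$, let $\cO(y)$ be the horoball of the family containing $\widetilde f(y)$, and let $\xi(y)\in\bd$ be its center. Both are locally constant and equivariant in $y$.

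\begin{lem}\label{degree}
Let $N_0\subset C\subset U\subset N$ with $C$ compact and $U$ open. Let $G:U\to M$ be a proper map induced by a continuous $\rho$-equivariant map $\widetilde G$ on the preimage of $U$. If $\widetilde G(y)\in\cO(y)$ for all $y$ over $U\setminus C$, then $\deg G=\deg f$.
\end{lem}
\begin{proof}
Horoballs are convex, so the geodesic homotopy from $f|_U$ to $G$ keeps $U\setminus C$ outside $M_0$. The two maps therefore have the same degree over a point of $M_0$. All $f$-preimages of that point lie in $U$.
\end{proof}

\subsection{The natural maps and the inequality}
For $x\in\tM$, let $\mu_x$ be the visual measure, that is, the image in $\bd$ of the round probability measure on the unit sphere of $T_x\tM$. Fix $s>h(g)$, and for $y\in\tN$ define
$$m_y(z)=\frac{e^{-s\dist(y,z)}}{\int_{\tN}e^{-s\dist(y,z')}\,dg(z')},\qquad\sigma_y=\int_{\tN}\mu_{\widetilde f(z)}\,m_y(z)\,dg(z).$$
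The measures $\sigma_y$ are diffuse, equivariant, and continuous in total variation. For each $y$, the $1$-Lipschitz function $\dist(\cdot,z)$ is smooth near $y$ for almost every $z$. By dominated convergence, the integral of a bounded function against $\sigma_y$ is therefore $C^1$ in $y$, and can be differentiated under the integral sign. The vector $\ell_z=\grad_y\ln m_y(z)$ equals $-s\grad_y\dist(y,z)$ minus its mean, so
\begin{align}\label{variance}
\int_{\tN}|\ell_z|^2m_y(z)\,dg(z)\leq s^2.
\end{align}

Fix $\epsilon>0$ and a smooth proper function $u:N\to[0,\infty)$ which vanishes near $N_0$ and satisfies $|du|\leq\epsilon$. Such a function is obtained by smoothing $\frac\epsilon2\max\{\dist(p,\cdot)-r,0\}$, where $p\in N$ and $r$ is large. It can thus be made to vanish on any prescribed compact set; for closed $N$ we take $u=0$. We also write $u$ for its lift to $\tN$.

Let $U=\{u<1\}$, a relatively compact open subset of $N$. For $y$ over $U$, define
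$$\widetilde F(y)=\text{the barycenter of }\ \tau_y:=\sigma_y+u(y)^2\delta_{\xi(y)},$$
where the atom is omitted if $u(y)=0$. By Lemma \ref{bary}(1) and the implicit function theorem, $\widetilde F$ is well defined and $C^1$. It is equivariant, so it induces a map $F:U\to M$. Below, $H=H(y)$ and $K=K(y)$ are the operators \eqref{HK} for $x=\widetilde F(y)$ and $\mu=\tau_y/(1+u(y)^2)$.

\begin{lem}\label{natural}
Put $S=\sqrt{s^2+4\epsilon^2}$. Then:
\begin{enumerate}
\item[(1).] $F:U\to M$ is proper and $\deg F=\deg f$;
\item[(2).] $\|H^{-1/2}K\,DF\|\leq S$ on $U$.
\end{enumerate}
\end{lem}
\begin{proof}
(1). Consider a sequence which leaves every compact subset of $U$. After passing to a subsequence, it has lifts $y_j\to y$ with $u(y)=1$. For large $j$ we have $\cO(y_j)=\cO(y)$, and Lemma \ref{bary}(2) gives $B_{\xi(y)}(\widetilde F(y_j))\to-\infty$. So $\widetilde F(y_j)$ eventually lies in $\cO(y_j)$, and the distance from its projection to $M_0$ tends to infinity. Hence $F$ is proper and satisfies the hypothesis of Lemma \ref{degree} for some $C$.

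(2). Differentiate the equation $\int dB_\theta|_{\widetilde F(y)}\,d\tau_y(\theta)=0$. For $w\in T_y\tN$ and $e\in T_{\widetilde F(y)}\tM$ we obtain
\begin{align*}
-(1+u^2)\langle K\,DF(w),e\rangle={}&\int_{\tN}\int_{\bd}dB_\theta(e)\,\langle\ell_z,w\rangle\,d\mu_{\widetilde f(z)}(\theta)\,m_y(z)\,dg(z)\\
&+u\,dB_{\xi(y)}(e)\cdot2\,du(w).
\end{align*}
The Cauchy--Schwarz inequality and $1+u^2\geq1$ give
$$\langle K\,DF(w),e\rangle^2\leq\langle He,e\rangle\left(\int_{\tN}\langle\ell_z,w\rangle^2m_y(z)\,dg(z)+4\,du(w)^2\right).$$
Taking $e=H^{-1}K\,DF(w)$ shows that the last factor is at least $|H^{-1/2}K\,DF(w)|^2$. Sum over an orthonormal basis of $T_y\tN$ and use \eqref{variance}.
\end{proof}

\begin{proof}[Proof of \eqref{main_ineq}]
By Lemma \ref{natural}(2) and the arithmetic-geometric mean inequality, we have $|\det(H^{-1/2}K\,DF)|\leq(S/\sqrt n)^n$. Proposition \ref{det_prop} then gives
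\begin{align}\label{jacobian}
|\jac F|\leq\left(\frac{S}{h_0}\right)^n\frac{\det(nH)^{1/2}}{\det(nK/h_0)}\leq\left(\frac{S}{h_0}\right)^n\exp\left(-\frac{\|H-\id/n\|^2}{4h_0}\right).
\end{align}
In particular $\jac F$ is integrable. By Lemma \ref{natural}(1) and the area formula,
\begin{align}\label{integral}
\deg f\cdot\vol(M,g_0)=\int_U\jac F\,dg\leq\left(\frac S{h_0}\right)^n\vol(N,g).
\end{align}
Now let $s\to h(g)$ and $\epsilon\to0$.
\end{proof}

\subsection{The equality case}
Suppose that equality holds in \eqref{main_ineq}. Rescale $g$ so that $h(g)=h_0$; then $\vol(N,g)=\deg f\cdot\vol(M,g_0)$. Carry out the construction above with $s=h_0+1/k$, with $\epsilon=1/k$, and with $u$ vanishing on the ball $B(p,k)$. Denote the resulting objects by $U_k,F_k,H_k,K_k,S_k$, so that $S_k\to h_0$. As in \cite[Section 7]{BCG1}, the covering will be a limit of the maps $F_k$.

\medskip
\textit{Step 1: $\jac F_k\to1$ in $L^1_{\mathrm{loc}}$, and $\Delta_k:=\|H_k-\id/n\|\to0$ locally uniformly.}

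Put $L_k=(S_k/h_0)^n$. By \eqref{jacobian} and \eqref{integral},
$$0\leq L_k\left(1-e^{-\Delta_k^2/(4h_0)}\right)\leq L_k-\jac F_k,\qquad\int_{U_k}(L_k-\jac F_k)\,dg\leq(L_k-1)\vol(N,g)\to0.$$
This proves the first assertion, and shows that $\Delta_k\to0$ in measure on compact sets.

Consider a point of $B(p,k)$ where $\Delta_k<1/6$. There $H_k\leq\id/2$ because $n\geq3$. Hence $K_k\geq\id/2$, and $\|DF_k\|\leq2S_k$ by Lemma \ref{natural}(2). Differentiate
$$H_k(y)=\int_{\bd}(dB_\theta)^2(\widetilde F_k(y))\,d\sigma_y(\theta)$$
covariantly in a unit direction. Since $0\leq\hess B_\theta\leq2\,\id$, the variation of the integrand contributes at most $4\|DF_k\|\leq8S_k$ in norm. By \eqref{variance}, the variation of the measure contributes at most $S_k$. So $\min\{\Delta_k,1/6\}$ is locally $9S_k$-Lipschitz on $B(p,k)$. Equicontinuous functions which tend to $0$ in measure tend to $0$ locally uniformly, and the second assertion follows.

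\medskip
\textit{Step 2: A subsequence of $\widetilde F_k$ converges locally uniformly.}

By Step 1 and Corollary \ref{K_from_H}, $K_k^{-1}H_k^{1/2}\to(\sqrt n/h_0)\id$ locally uniformly. Lemma \ref{natural}(2) therefore gives
\begin{align}\label{lipschitz}
\|DF_k\|\leq\sqrt n+o(1)\qquad\text{uniformly on compact sets.}
\end{align}
Fix $y\in\tN$. For each $\gamma\in\pi_1(N)$, the distance between $\widetilde F_k(y)$ and $\rho(\gamma)\widetilde F_k(y)=\widetilde F_k(\gamma y)$ stays bounded, by \eqref{lipschitz}. Any accumulation point of $\widetilde F_k(y)$ in $\bd$ would thus be fixed by the image of $\rho$. But this image has finite index in $\pi_1(M)$ because $\deg f\neq0$, and a lattice fixes no point of $\bd$. Hence $\widetilde F_k(y)$ is bounded. By the Arzel\`a--Ascoli theorem, a subsequence converges to a $\rho$-equivariant Lipschitz map $\widetilde G:\tN\to\tM$.

\medskip
\textit{Step 3: The limit is a local isometry.}

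In local charts, $D\widetilde F_k\to D\widetilde G$ weak-$*$ in $L^\infty$. Under such convergence $L^2$ norms are lower semicontinuous and Jacobian determinants converge weakly \cite[Section 8.2]{Evans}. So \eqref{lipschitz} and Step 1 give $\|D\widetilde G\|^2\leq n$ and $\jac\widetilde G=1$ almost everywhere. By the equality case of the arithmetic-geometric mean inequality, $D\widetilde G$ is an orientation-preserving linear isometry almost everywhere.

Smoothness follows by Reshetnyak's argument (compare \cite{KMS}). If $\varphi$ is harmonic on an open subset of $\tM$, then $*d(\varphi\circ\widetilde G)=\widetilde G^*(*d\varphi)$ almost everywhere. The right side is the pullback of a closed form by a Lipschitz map, so it is closed as a distribution. Thus $\varphi\circ\widetilde G$ is weakly harmonic, hence smooth. Applying this to harmonic coordinates shows that $\widetilde G$ is a smooth local isometry.

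Since $N$ is complete, the induced map $G:N\to M$ is a Riemannian covering. The geodesic homotopy between $\widetilde f$ and $\widetilde G$ is equivariant, so $G$ is homotopic to $f$.

\medskip
\textit{Step 4: The converse.}

Suppose now that $f$ is homotopic to a Riemannian covering $G$, and lift the homotopy to get a $\rho$-equivariant lift $\widetilde G$. Then $h(g)=h_0$ and $\vol(N,g)=|\deg G|\vol(M,g_0)$. The homotopy need not be proper, so we must check that $\deg G=\deg f$.

Choose the cusps of the locally symmetric manifold $N$ so small that $f$ and $G$ both map them into $M\setminus M_0$. A horoball $E\subset\tN$ over one of these cusps is preserved by some $\gamma\neq1$. Each of the connected sets $\widetilde f(E)$ and $\widetilde G(E)$ lies in a horoball of our family, and $\rho(\gamma)\neq1$ preserves both horoballs. If they were distinct, $\rho(\gamma)$ would fix the shortest segment between them, whereas $\pi_1(M)$ acts freely. So they coincide, and Lemma \ref{degree} applies with $U=N$.

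Finally, if $f$ is the identity then $\deg G=1$, so $G$ is an isometry. This proves Theorem \ref{main}, given Proposition \ref{det_prop}.\qed

\section{The determinant inequality}\label{s:det}
Proposition \ref{det_prop} is trivial when $H$ is singular, so assume $H>0$. Let $\nu_1,\dots,\nu_n$ be the eigenvalues of $H$ and put $a_i=n\nu_i-1$. Then
$$-1<a_i<n-1,\qquad\sum_ia_i=0,\qquad\det(nH)=\prod_i(1+a_i),\qquad\|H-\id/n\|^2=\frac1{n^2}\sum_ia_i^2.$$

\subsection{Reduction to a scalar inequality}
The next lemma takes the place of the complex structures of \cite{BCG1}. The splitting of $K$ into $\id-H$ and a remainder comes from \cite[Appendice B]{BCG1}. Comparing two spectra through a doubly stochastic matrix is a classical device going back to Schur; see \cite{Ando}.

\begin{lem}\label{reduction}
We have
$$h_0\ln\det\left(\frac{nK}{h_0}\right)\geq(n-1)\sum_i\ln\left(1-\frac{a_i}{n-1}\right)+(d-1)\sum_i\ln(1+a_i).$$
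\end{lem}
\begin{proof}
Choose orthonormal bases $(e_i)$ and $(w_j)$ with $He_i=\nu_ie_i$ and $Kw_j=\kappa_jw_j$. Using Lemma \ref{Q}(2), set
$$p_{ij}=\langle e_i,w_j\rangle^2,\qquad q_{ij}=\langle Q_{w_j}e_i,e_i\rangle=\langle Q_{e_i}w_j,w_j\rangle.$$
These numbers are non-negative, and Lemma \ref{Q}(1) gives
\begin{align}\label{sums}
\sum_ip_{ij}=\sum_jp_{ij}=1,\qquad\sum_iq_{ij}=\tr Q_{w_j}=d-1,\qquad\sum_jq_{ij}=\tr Q_{e_i}=d-1.
\end{align}
By \eqref{K_formula}, $\kappa_j=\sum_ip_{ij}(1-\nu_i)+\sum_iq_{ij}\nu_i$. Equivalently,
$$\frac{n\kappa_j}{h_0}=\sum_i\frac{(n-1)p_{ij}}{h_0}\left(1-\frac{a_i}{n-1}\right)+\sum_i\frac{q_{ij}}{h_0}(1+a_i).$$
This is a convex combination, because $(n-1)+(d-1)=h_0$. By concavity of the logarithm,
$$h_0\ln\frac{n\kappa_j}{h_0}\geq(n-1)\sum_ip_{ij}\ln\left(1-\frac{a_i}{n-1}\right)+\sum_iq_{ij}\ln(1+a_i).$$
Sum over $j$ and use \eqref{sums}.
\end{proof}

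\subsection{A convexity lemma}
The following is a form of Popoviciu's inequality \cite{Popoviciu} (see also \cite{BP}). We include a proof.

\begin{lem}\label{convex}
If $\phi$ is convex on $(-1,n-1)$ and $\phi(0)=0$, then
$$(n-1)\sum_i\phi\left(-\frac{a_i}{n-1}\right)\leq\sum_i\phi(a_i).$$
\end{lem}
\begin{proof}
We may assume that not all $a_i$ vanish. Let $A$ be the sum of the positive ones, so that the negative ones sum to $-A$. There are at most $n-1$ of each sign; in particular $A<n-1$. We have
$$(n-1)\sum_{a_i>0}\phi\left(-\frac{a_i}{n-1}\right)\leq(n-1)\,\phi\left(-\frac A{n-1}\right)\leq\sum_{a_i<0}\phi(a_i).$$
The first inequality follows from $\phi(tb)\leq t\phi(b)$ with $t=a_i/A\in[0,1]$. The second is Jensen's inequality for the negative $a_i$, padded with zeros to a list of length $n-1$. The same argument with the signs exchanged gives
$$(n-1)\sum_{a_i<0}\phi\left(-\frac{a_i}{n-1}\right)\leq(n-1)\,\phi\left(\frac A{n-1}\right)\leq\sum_{a_i>0}\phi(a_i).$$
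Add the two inequalities.
\end{proof}

\subsection{Proof of Proposition \ref{det_prop}}
The function $\phi(a)=-\ln(1+a)-a^2/(2n^2)$ satisfies $\phi''(a)=(1+a)^{-2}-n^{-2}>0$ on $(-1,n-1)$. For this function, Lemma \ref{convex} reads
$$(n-1)\sum_i\ln\left(1-\frac{a_i}{n-1}\right)\geq\sum_i\ln(1+a_i)+\frac{n-2}{2(n-1)}\cdot\frac1{n^2}\sum_ia_i^2.$$
Since $n\geq3$, we have $\frac{n-2}{2(n-1)}\geq\frac14$. Substituting into Lemma \ref{reduction} gives
$$h_0\ln\det\left(\frac{nK}{h_0}\right)\geq d\ln\det(nH)+\frac14\|H-\id/n\|^2,$$
which is the second inequality in \eqref{det_ineq}. The first holds because $\det(nH)\leq(\tr H)^n=1$ and $d/h_0\leq1/2$. This proves Proposition \ref{det_prop}, and with it Theorem \ref{main}.\qed

\begin{rmk}
\begin{enumerate}
\item[(1).] For $\OO\mathbf{H}^2$ we have $(n,d,h_0)=(16,8,22)$. Since $e^{-t}\leq1-t/2$ on $[0,1]$, Proposition \ref{det_prop} yields, for $H>0$,
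$$\frac{(\det H)^{1/2}}{\det K}\leq\left(\frac{4}{22}\right)^{16}\left(1-\frac1{176}\sum_{i=1}^{16}\Big(\nu_i-\frac1{16}\Big)^2\right).$$
This is the final estimate of \cite[Subsection 4.4]{Ruan}, with an explicit constant.
\item[(2).] In the notation of \cite{Ruan}, $K-(\id-H)=\widehat H-H$. Running the proof of Lemma \ref{reduction} with an eigenbasis $(w_j)$ of this operator and with the weights $q_{ij}/7$ alone gives $\det(\widehat H-H)\geq7^{16}\det H$. This is the inequality whose absence makes the case analysis in \cite[Subsection 4.3]{Ruan} necessary.
\end{enumerate}
\end{rmk}

\end{document}
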